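\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jg}{\langle g\rangle}

\title{The size of the constant in the heat semigroup gradient estimate on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
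We study the best constant $K$ in the inequality $|\nabla P_tf|\le KP_t|\nabla f|$ for the hypoelliptic heat semigroup. On every Carnot group of step $s$ and homogeneous dimension $Q$ we prove that $K\le Q^{Cs}$, with $C$ absolute. For all $Q\ge s^2\ge4$ we then construct groups of at most this step and dimension with $K\ge c(2Q/s^2)^{cs}$. The upper bound is therefore optimal, apart from the value of $C$, throughout the range $Q\ge s^{2+\epsilon}$, and the largest constant in homogeneous dimension at most $Q$ is $\exp(Q^{1/2+o(1)})$. The same holds for the $L^q$ gradient estimates with $q<\infty$, and for the Poincar\'e and logarithmic Sobolev inequalities of the heat kernel measure.
\end{abstract}

\section{Introduction}

\subsection{Two examples}

Let $L=\sum X_i^2$ be a sublaplacian, with gradient $\nabla f=(X_if)_i$ and heat semigroup $P_t=e^{tL}$. Eldredge \cite{thesis,eldredge} and Hu and Li \cite{huli} proved that on each H-type group there is a finite $K$ with
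\begin{equation}\label{li}
|\nabla P_tf|\le K\,P_t|\nabla f|\qquad\text{for all }t>0 .
\end{equation}
Baudoin and Yang \cite{by} recently extended this to all Carnot groups. Our question is how large $K$ has to be. Two examples show what can happen.

\begin{example}
On $\R^n$ the gradient commutes with $P_t$. Hence $K=1$ in every dimension.
\end{example}

\begin{example}\label{star}
On $\R^{2m+1}$ let $X_0=\partial_{x_0}$ and $X_j=\partial_{x_j}+x_0\partial_{z_j}$ for $1\le j\le m$. These fields define a Carnot group of step two and homogeneous dimension $3m+1$. For $f=\frac1m\sum_{j\ge1} x_jz_j$ we have
\[
X_0f=0,\qquad X_jf=\frac{z_j+x_0x_j}{m},\qquad P_tf=f+2tx_0 .
\]
Under the heat kernel measure, the law of $z_j+x_0x_j$ has finite moments and depends on neither $j$ nor $m$. Thus $(P_1|\nabla f|^q(0))^{1/q}\le C_qm^{-1/2}$ for each $q<\infty$, whereas $|\nabla P_1f(0)|=2$. In particular $K\ge c\sqrt m$.
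\end{example}

So $K$ can grow like a power of the dimension. We will see that for a fixed step it grows no faster, and that the largest possible power is proportional to the step.

\subsection{Carnot groups}

A \emph{Carnot group} of step $s$ is a connected, simply connected Lie group $G$ whose Lie algebra is $\mathfrak g=V_1\oplus\dots\oplus V_s$, where $[V_1,V_k]=V_{k+1}$ and $V_s\ne0=V_{s+1}$, together with a basis $\{X_i\}$ of $V_1$, which is declared orthonormal. Its \emph{homogeneous dimension} is $Q=\sum k\dim V_k$. Note that $Q\ge\dim G$ and $Q>s^2/2$. H-type groups have $s=2$.

\begin{notation}
The identity of $G$ is $0$. The $X_i$ are regarded as left-invariant fields, and $\hat\nabla$ is the corresponding right-invariant gradient. The Carnot--Carath\'eodory distance is $d$, and we put $|g|=d(0,g)$ and $\jg=1+|g|$. For real $r\neq0$, the dilation $\varphi_r$ is the automorphism which multiplies $V_k$ by $r^k$. It satisfies $|\varphi_rg|=|r||g|$. Integrals over $G$ are taken with respect to Haar measure. We write $P_tf(g)=\int f(gy)p_t(y)\,dy$, and $B_t$ is the Brownian motion from $0$ with generator $L$.
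\end{notation}

The heat kernel is smooth and positive, and satisfies $p_t(g^{-1})=p_t(g)\le p_t(0)$ and $p_t(\varphi_{\sqrt t}g)=t^{-Q/2}p_1(g)$. It has two-sided Gaussian bounds, and its derivatives have Gaussian upper bounds, with constants depending on $G$ \cite[Chapter IV]{vsc}. We use those bounds only to justify differentiation under the integral sign, integration by parts and approximation.

\section{Statement of results}

\begin{definition}
For $1\le q<\infty$, let $K_q(G)$ be the least constant such that
\[
|\nabla P_tf|\le K_q(G)\,(P_t|\nabla f|^q)^{1/q}\qquad\text{for all } f\in C_c^\infty(G),\ t>0 .
\]
Let $K_q(Q,s)$ be the supremum of $K_q(G)$ over Carnot groups of homogeneous dimension at most $Q$ and step at most $s$.
\end{definition}

Clearly $K_q\ge1$, and $K_q$ is nonincreasing in $q$. By cutting off and mollifying, the inequality extends with the same constant to all $f\in C^1(G)$ with $|f|+|\nabla f|=O(\exp|g|^{2-\epsilon})$ for some $\epsilon>0$. This includes the class of functions used in \cite{thesis}.

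Throughout, $c$ and $C$ denote positive absolute constants. Our main theorem is the following.

\begin{theorem}\label{upper}
On every Carnot group of step $s$ and homogeneous dimension $Q$,
\[
|\nabla P_tf|\le Q^{Cs}\,P_t|\nabla f|\qquad\text{for all } f\in C_c^\infty(G),\ t>0 .
\]
\end{theorem}

The exponent has to grow linearly with the step, even for the weaker inequalities with $q>1$.

\begin{theorem}\label{lower}
For each $1\le q<\infty$ there is $c_q>0$ such that for all $s\ge2$ and $Q\ge s^2$,
\[
K_q(Q,s)\ge c_q\,(2Q/s^2)^{c_qs}.
\]
\end{theorem}

\begin{corollary}\label{sharp}
Let $1\le q<\infty$ and $\epsilon>0$. There is $b=b(q,\epsilon)>0$ such that
\begin{align*}
b\,Q^{bs}&\le K_q(Q,s)\le Q^{Cs} &&\text{for } s\ge2,\ Q\ge s^{2+\epsilon},\\
b\,e^{b\sqrt Q}&\le \sup_sK_q(Q,s)\le e^{C\sqrt Q\log Q} &&\text{for } Q\ge4 .
\end{align*}
\end{corollary}

\begin{proof}
In the first range $Q/s^2\ge Q^{\epsilon/(2+\epsilon)}$. For the second line, take $s=\lfloor\sqrt Q\rfloor$ in Theorem \ref{lower}, and use $s<\sqrt{2Q}$ in Theorem \ref{upper}.
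\end{proof}

Optimality here refers to the worst group with given $Q$ and $s$. In the boundary regime $Q=s^{2+o(1)}$ we do not determine the order of $\log K_q(Q,s)$; there our two bounds differ by a factor $O(\log s)$.

Theorem \ref{upper} rests on two pointwise estimates for the heat kernel.

\begin{theorem}\label{kernel}
On every Carnot group of step $s$ and homogeneous dimension $Q\ge2$,
\begin{align}
Lp_1(g)&\ge \bigl(Q^{-C}|g|^2-Q^C\bigr)p_1(g),\label{time}\\
|\nabla p_1(g)|+|\hat\nabla p_1(g)|&\le Q^{Cs}\jg\,p_1(g).\label{space}
\end{align}
\end{theorem}

Section \ref{geom} contains the geometric lemma through which the step enters. Theorems \ref{kernel}, \ref{upper} and \ref{lower} are proved in Sections \ref{heat}, \ref{grad} and \ref{opt} respectively.

\section{Previous work}

Driver and Melcher \cite{dm} showed that $K_q<\infty$ for $q>1$ on the Heisenberg group, and Melcher \cite{melcher} extended this to nilpotent groups. The case $q=1$ on the Heisenberg group is due to H.-Q. Li \cite{li}; simpler proofs were found by Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite{bbbc}. It was then obtained for H-type groups \cite{thesis,eldredge,huli}, for nonisotropic Heisenberg groups \cite{zhang}, and for the free step-two group on three generators \cite{mz}. These proofs use precise heat kernel bounds. Eldredge also showed that $K_1\ge\sqrt{(3n+5)/(3n+1)}$ on H-type groups with $\dim V_1=2n$. For some families of groups, tensorization and projection give constants independent of the dimension \cite{bgs}.

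The closest result is that of Baudoin and Yang \cite[Theorem E]{by}. They prove \eqref{li} on all connected Lie groups of polynomial growth, and show that on a Carnot group $K$ can be chosen to depend only on $Q$. Their theorem does not specify the dependence. We follow their general plan, in which estimates of the shape \eqref{time} and \eqref{space} are combined with a weighted Poincar\'e inequality; the use of such an inequality goes back to \cite{bbbc}. They reach these ingredients through volume doubling, whose constant is $2^Q$, and a Li--Yau inequality. To obtain Theorem \ref{upper} we must avoid ever losing a factor of that size, and we do so by modifying a single short increment of a Brownian bridge.

The examples for Theorem \ref{lower} use the development of a path in the hyperbolic plane. This was used to extract information from iterated integrals by Hambly and Lyons \cite{hl}, and for Brownian paths by Boedihardjo and Geng \cite{bg}. We also borrow the dimension count of Siegel's lemma, and the $\bar\partial$ construction from the proofs of the corona theorem and of Wolff's ideal theorem \cite[Chapter VIII]{garnett}. The auxiliary Brownian motions in Section \ref{second} were suggested by two-sided random sketching in numerical linear algebra.

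\section{Subriemannian geometry}\label{geom}

\begin{notation}
If $Q=1$ then $G=\R$ and Theorem \ref{upper} is trivial, so we assume $Q\ge2$. In Sections \ref{geom}--\ref{grad}, the letter $A$ stands for a number $Q^C$, where the absolute constant $C$ may change from one occurrence to the next. Thus $A^s$ stands for $Q^{Cs}$.
\end{notation}

We need a quantitative form of the H\"older continuity of conjugation.

\begin{lemma}\label{conj}
Let $0<r\le1\le R$. If $|g|\le R$ and $|y|\le (r/(AR))^s$, then $|gyg^{-1}|\le r$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{\Ad_ku: |k|\le1,\ u\in V_1,\ |u|\le1\}$. Since $k\mapsto\Ad_k$ is polynomial, the span of $\Sigma$ contains $\Ad_kV_1$ for every $k$, and so equals $\mathfrak g$. Let $\|\cdot\|$ be the norm on $\mathfrak g$ whose unit ball is the convex hull of $\Sigma$.

If $|k|\le R$ and $u\in V_1$, then $x\mapsto\Ad_{\varphi_{x/R}k}u$ is a polynomial of degree less than $s$, with norm at most $|u|$ on $[-1,1]$. By the extremal property of Chebyshev polynomials,
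\begin{equation}\label{ad}
\|\Ad_ku\|\le(2R)^{s-1}|u| .
\end{equation}
Taking $R=4$ shows that $\|\Ad_k\|\le8^{s-1}$ when $|k|\le3$. For $Z\in\Sigma$ and $|x|\le1$ we have $|e^{xZ}|\le3$. Bernstein's inequality for the polynomial $x\mapsto\Ad_{e^{xZ}}$ therefore gives $\|\operatorname{ad}_Z\|\le s8^{s-1}\le16^s$.

Let $N=\dim G$, and choose $Z_1,\dots,Z_N\in\Sigma$ with determinant as large as possible in absolute value. By Cramer's rule, $\|\sum v_jZ_j\|\ge|v|_\infty$ for $v\in\R^N$. Put
\[
\Phi(x)=e^{x_1Z_1}\cdots e^{x_NZ_N},\qquad |x|_\infty\le\rho:=16^{-s}/(4N^2).
\]
The right logarithmic derivative of $\Phi$ in the direction $v$ is $\sum v_j\Ad_{k_j}Z_j$, where $k_j$ is the product of the first $j-1$ factors. Since $\|\Ad_{k_j}-I\|\le e^{1/(4N)}-1\le1/(2N)$, its norm is at least $|v|_\infty/2$. Hence $\Phi$ is a local diffeomorphism, and every curve $\gamma$ from $0$ with $\int\|\dot\gamma\gamma^{-1}\|<\rho/2$ lifts to the cube. The endpoint of such a curve is some $\Phi(x)$, so it lies within distance $3N\le3Q$ of $0$.

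By inverting a geodesic from $0$ to $y^{-1}$, we get a curve $\gamma$ from $0$ to $y$ with $\dot\gamma\gamma^{-1}\in V_1$ and $\int|\dot\gamma\gamma^{-1}|=|y|$. Apply the previous paragraph to $g\gamma g^{-1}$. By \eqref{ad}, we find $|gyg^{-1}|\le3Q$ whenever $(2R)^{s-1}|y|<\rho/2$. The lemma follows on replacing $g$ and $y$ by their images under $\varphi_{3Q/r}$.
\end{proof}

\section{Heat kernel estimates}\label{heat}

\subsection{Gaussian bounds}

We begin with rough bounds. Their constants are as large as $e^A$, but only the logarithms of these constants will affect the final result.

By scaling, the entropy $-\int p_t\log p_t$ equals $\frac Q2\log t$ plus a constant. Differentiating gives the identity
\begin{equation}\label{fisher}
\int\frac{|\nabla p_t|^2}{p_t}=\int\frac{|\hat\nabla p_t|^2}{p_t}=\frac Q{2t}
\end{equation}
of Baudoin and Bonnefont \cite{bb}. Hence $\|\nabla p_t\|_1\le\sqrt{Q/(2t)}$. Integrating along a geodesic and using the symmetry of $p_t$, we get
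\begin{equation}\label{transl}
\|p_t(y\,\cdot)-p_t\|_1\le|y|\sqrt{Q/(2t)} .
\end{equation}

Coulhon and Sikora \cite[Theorem 1.1 and Section 4]{cs} derive an explicit complex-time bound from an on-diagonal bound and the Davies--Gaffney estimate, which holds for sublaplacians. In our setting it reads
\begin{equation}\label{cs}
|p_z(g)|\le e\,p_{\Re z}(0)\Bigl(1+\Re\frac{|g|^2}{4z}\Bigr)^{Q/2}\exp\Bigl(-\Re\frac{|g|^2}{4z}\Bigr),\qquad\Re z>0 .
\end{equation}

We also use a standard inequality of Bernstein type. Suppose that $F$ is holomorphic near the disc $|z|\le r$, with values in a Banach space. If $\|F\|\le e^\ell$ on the disc, where $\ell\ge1$, and $\|F\|\le1$ on its real diameter, then
\begin{equation}\label{bern}
\|F^{(k)}(0)\|\le(C\ell/r)^k,\qquad k=1,2 .
\end{equation}
Indeed, the two-constants theorem in each half-disc gives $\log\|F(z)\|\le C\ell|z|/r$ for $|z|\le r/2$, and we may apply Cauchy's estimate on the circle of radius $r/(2\ell)$.

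\begin{lemma}\label{gauss}
For all $t>0$ and $g\in G$,
\begin{equation}\label{two}
e^{-A(1+|g|^2/t)}\le \frac{p_t(g)}{p_t(0)}\le e^{A-|g|^2/(5t)},\qquad \|\partial_tp_t\|_1\le \frac At .
\end{equation}
Moreover, there is a number $a=Q^C\ge2$, fixed from now on, such that
\begin{equation}\label{slow}
e^{|g|^2/(10t)}p_t(g)\le e^Ap_{at}(g).
\end{equation}
In particular,
\begin{equation}\label{tail}
\PP(|B_t|>r)\le e^{A-r^2/(10t)} .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound for $p_t$ follows from \eqref{cs}. Next,
\[
2\bigl(p_t(0)-p_t(g)\bigr)=\|p_{t/2}(\cdot\,g)-p_{t/2}\|_2^2\le|g|^2\|\nabla p_{t/2}\|_2^2=\frac{Q|g|^2}{2t}p_t(0),
\]
so $p_t(g)\ge\frac34p_t(0)$ when $|g|^2\le t/Q$. Let $v$ be $p_1(0)$ times the volume of the unit ball. Integrating the two bounds obtained so far gives $e^{-A}\le v\le e^A$.

Now put $N=\lceil9Q(1+|g|^2)\rceil$, and write $p_1$ as the $N$-fold convolution of $p_{1/N}$. Restrict the intermediate points to balls of radius $(9QN)^{-1/2}$, centered at equally spaced points of a geodesic from $0$ to $g$. This gives
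\[
p_1(g)\ge\tfrac34\,p_1(0)\bigl(\tfrac34v(9Q)^{-Q/2}\bigr)^{N-1},
\]
which is the lower bound at $t=1$.

By \eqref{cs} and $v\le e^A$, we have $\|p_z\|_1\le e^A$ for $|z-1|\le\frac12$. For real $z$ this norm is $1$, so \eqref{bern} gives $\|\partial_tp_t\|_1\le A$ at $t=1$. Scaling yields \eqref{two} for all $t$. Finally, \eqref{slow} follows from \eqref{two} if $a$ is ten times the constant in the lower bound.
\end{proof}

\subsection{A Harnack inequality}

\begin{notation}
Let $\PP_{t,g}$ and $\E_{t,g}$ refer to Brownian motion conditioned on $B_t=g$. An \emph{increment of duration $\tau$} is a variable $\xi=B_u^{-1}B_{u+\tau}$. Under $\PP_{t,g}$, the increments over a partition of $[0,t]$ into intervals of lengths $\tau_i$ have density $\prod p_{\tau_i}(\xi_i)/p_t(g)$ on the set where their product is $g$.
\end{notation}

We record two consequences of this formula. First, let $F\ge0$ and let $\xi$ have duration $\tau$. Then
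\begin{equation}\label{swap}
Fp_\tau\le p_{\tau'}\quad\Longrightarrow\quad\E_{t,g}F(\xi)\le p_{t-\tau+\tau'}(g)/p_t(g).
\end{equation}
Second, if an event $E$ depends only on the increments within $[0,t/2]$, or only on those within $[t/2,t]$, then
\begin{equation}\label{half}
\PP_{t,g}(E)\le\frac{p_{t/2}(0)}{p_t(g)}\,\PP(E)\le e^{A(1+|g|^2/t)}\,\PP(E).
\end{equation}

It follows from \eqref{half} that a bridge which is cut into sufficiently many pieces has many typical pieces. A small change of time or of starting point can be absorbed by one of them.

\begin{proposition}\label{harnack}
There is $A_1=Q^C\ge4$ with the following property. Put $h(g)=(A_1\jg^2)^{-1}$. If $t,t'\in[\frac14,2]$, $|t-t'|\le h(g)$ and $|y|\le h(g)^s$, then
\[
\tfrac18\,p_t(g)\le p_{t'}(yg)\le8\,p_t(g).
\]
\end{proposition}

\begin{proof}
It suffices to prove the left inequality. The right one then follows by exchanging $(t,g)$ with $(t',yg)$ and multiplying $A_1$ by $4$.

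Choose an integer $M\le A\jg^2$ such that the last constant in \eqref{half} is at most $4^{M-1}$. Let $\tau=t/(4M)$ and $\tau'=\tau+t'-t$. For $1\le i\le2M$ put
\[
k_i=B_{(i-1)\tau},\qquad\xi_i=k_i^{-1}B_{i\tau},\qquad y_i=k_i^{-1}yk_i .
\]
By \eqref{tail}, there is $1\le R\le A\jg$ with $\PP(\max_i|k_i|>R)\le4^{-M}$. Apply Lemma \ref{conj} with $r=\sqrt{\tau/Q}/64$, noting that $R/r\le A\jg^2$. Together with \eqref{transl} and \eqref{two}, it shows that if $A_1$ is a large enough power of $Q$, then $\tau'>0$ and
\[
\|p_\tau-p_{\tau'}(y_i\,\cdot)\|_1\le\tfrac1{32}\qquad\text{whenever }|k_i|\le R .
\]

Call $i$ \emph{good} if $p_\tau(\xi_i)\le2p_{\tau'}(y_i\xi_i)$, and \emph{bad} otherwise. Given the path up to time $(i-1)\tau$, with $|k_i|\le R$, the $\PP$-probability that $i$ is bad is at most $\frac1{16}$. So the $\PP$-probability that at least $M$ indices are bad is at most
\[
4^{-M}+\binom{2M}{M}16^{-M}\le2\cdot4^{-M}.
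\]
By \eqref{half}, the $\PP_{t,g}$-probability of this event is at most $\frac12$. The expected number of good indices is then at least $M/2$, so some fixed $i$ is good with $\PP_{t,g}$-probability at least $\frac14$. For this $i$,
\[
\tfrac14p_t(g)\le2\,\E\int p_{\tau'}(y_i\xi)\,p_{t-i\tau}(\xi^{-1}k_i^{-1}g)\,d\xi
=2\,\E\,p_{t'-(i-1)\tau}(k_i^{-1}yg)=2p_{t'}(yg).\qedhere
\]
\end{proof}

\begin{corollary}\label{moments}
Let $t\in[\frac12,\frac32]$, and let $\xi$ be an increment of duration $\tau\le h(g)/a$. Then
\[
\E_{t,g}\bigl(1+|\xi|/\sqrt\tau\bigr)^k\le(Ak)^k\qquad\text{for all }k\ge1 .
\]
\end{corollary}

\begin{proof}
By \eqref{slow}, \eqref{swap} and Proposition \ref{harnack}, we have $\E_{t,g}\exp(|\xi|^2/(10\tau))\le8e^A$. Hence $|\xi|^2/(10\tau)$ exceeds $A+x$ with probability at most $8e^{-x}$.
\end{proof}

\subsection{Derivatives of the heat kernel}

We can now prove the two parts of Theorem \ref{kernel}. In each case we first find a bound with too high a power of $\jg$, and then improve it by applying it to short increments of the bridge.

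\begin{proof}[Proof of \eqref{time}]
Apply \eqref{bern} to $p_{1+z}(g)/(8p_1(g))$, with $r=h(g)$ and $\ell=A\jg^2$. This is permitted by \eqref{cs}, \eqref{two} and Proposition \ref{harnack}, and gives
\begin{equation}\label{crude}
|\partial_t^kp_t(g)|\le A\jg^{4k}p_t(g)\qquad\text{at }t=1,\quad k=1,2 .
\end{equation}
By scaling, $\tau^2|\partial_\tau^2\log p_\tau(\xi)|\le A(1+|\xi|/\sqrt\tau)^8$ for all $\tau$ and $\xi$.

Write $p_t$ as the $N$-fold convolution of $p_{t/N}$, with $N=\lceil a/h(g)\rceil$, and differentiate twice. We obtain
\[
\partial_t^2\log p_t(g)=\Var_{t,g}\Bigl(\sum_i\partial_t\log p_{t/N}(\xi_i)\Bigr)+\sum_i\E_{t,g}\,\partial_t^2\log p_{t/N}(\xi_i).
\]
Discarding the variance and using Corollary \ref{moments} gives
\begin{equation}\label{convex}
\partial_t^2\log p_t(g)\ge-A\jg^2,\qquad\tfrac12\le t\le1 .
\end{equation}

Next we find a time close to $1$ at which $\partial_t\log p_t(g)$ is large. By \eqref{slow}, there is $R=Q^C\ge3$ such that
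\[
(|\xi|/\sqrt\tau-R)_+\,p_\tau(\xi)\le p_{a\tau}(\xi)\qquad\text{for all }\tau,\xi.
\]
If $|g|\le4aR$, then \eqref{time} follows from \eqref{crude}. Otherwise let
\[
m=\lfloor|g|^2/(4R^2)\rfloor\ge a,\qquad\tau=(m+a-1)^{-1},\qquad t=m\tau\in[\tfrac12,1).
\]
Divide $[0,t]$ into $m$ equal parts. By the triangle inequality and \eqref{swap},
\[
|g|\le\sum_i\E_{t,g}|\xi_i|\le m\sqrt\tau\Bigl(R+\frac{p_1(g)}{p_t(g)}\Bigr)\le\frac{|g|}{2R}\Bigl(R+\frac{p_1(g)}{p_t(g)}\Bigr).
\]
Thus $p_1(g)\ge3p_t(g)$. Since $1-t\le a/m$, the logarithmic time derivative is at least $m/a$ somewhere in $[t,1]$. By \eqref{convex}, its value at time $1$ is at least $m/a-A\jg^2a/m\ge|g|^2/A-A$.
\end{proof}

\begin{proof}[Proof of \eqref{space}]
Since $|\nabla p_1(g)|=|\hat\nabla p_1(g^{-1})|$, it suffices to treat $\hat\nabla$. For $0<\tau<1$,
\begin{equation}\label{first}
\hat\nabla p_1(g)=\int\hat\nabla p_\tau(y)\,p_{1-\tau}(y^{-1}g)\,dy .
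\end{equation}
Let $\rho=h(g)^s$. By \eqref{two} and \eqref{tail}, we may choose $\tau=\rho^2/(A\jg^2)$ so that
\[
p_{1/2}(0)\,\PP(|B_\tau|>\rho)^{1/2}\le p_1(g).
\]
In \eqref{first}, use Proposition \ref{harnack} where $|y|\le\rho$, and the bound $p_{1-\tau}\le p_{1/2}(0)$ elsewhere. The Cauchy--Schwarz inequality and \eqref{fisher} give
\[
|\hat\nabla p_1(g)|\le9\sqrt{Q/(2\tau)}\,p_1(g)\le A^s\jg^{2s+1}p_1(g).
\]
Now use \eqref{first} again, this time with $\tau=h(g)/a$, and insert the rescaled form of the bound just proved. By Corollary \ref{moments} and $s\le Q$,
\[
\frac{|\hat\nabla p_1(g)|}{p_1(g)}\le\frac{A^s}{\sqrt\tau}\,\E_{1,g}\bigl(1+|B_\tau|/\sqrt\tau\bigr)^{2s+1}\le A^s\jg .\qedhere
\]
\end{proof}

\section{Proof of the gradient estimate}\label{grad}

\begin{notation}
Fix $f\in C_c^\infty(G)$ and let $d\mu=p_1\,dg$. By Theorem \ref{kernel}, we may fix $A_2=Q^C$ and $A_3=Q^{Cs}$ such that
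\[
Lp_1\ge(|g|^2/A_2-A_2)p_1,\qquad|\nabla p_1|+|\hat\nabla p_1|\le A_3\jg p_1 .
\]
Let $U=\{|g|\le R\}$, where $R=Q^C\ge2A_2$ is large enough that $\mu(U)\ge\frac12$. Let $m_f$ be the $\mu$-average of $f$ over $U$.
\end{notation}

We first dispose of the complement of $U$.

\begin{lemma}\label{outside}
$\displaystyle\int\jg|f-m_f|\,d\mu\le A^s\int|\nabla f|\,d\mu+A^s\int_U|f-m_f|\,d\mu$.
\end{lemma}

\begin{proof}
Let $\rho=2\sqrt{A_2A_3}$ and $\phi(g)=1/\max(\rho,|g|)$. Then $\phi|\nabla p_1|\le2A_3p_1$. The gradient of $\phi$ vanishes for $|g|<\rho$, and almost everywhere else it satisfies
\[
|\nabla\phi||\nabla p_1|\le2A_3\phi p_1\le\frac{|g|^2}{2A_2}\,\phi p_1 .
\]
Integrating $\int\phi|f-m_f|Lp_1$ by parts therefore gives
\[
\int\phi\,\Bigl(\frac{|g|^2}{2A_2}-A_2\Bigr)|f-m_f|\,d\mu\le2A_3\int|\nabla f|\,d\mu .
\]
The weight on the left is at least $-A_2$ on $U$, and at least $|g|/(4A_2\rho)$ off $U$.
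\end{proof}

It remains to prove a Poincar\'e inequality on $U$. The density $p_1$ can vary there by a factor exponential in $Q$, so we cannot afford a comparison with Haar measure. Instead we join two independent samples of $\mu$ by a path which has law $\mu$ at every time.

\begin{lemma}\label{inside}
$\displaystyle\int_U|f-m_f|\,d\mu\le A^s\int|\nabla f|\,d\mu$.
\end{lemma}

\begin{proof}
Let $g\in U$. By \eqref{half} and \eqref{tail}, the increment $\xi$ over a dyadic interval of length $2^{-k}$, $k\ge1$, satisfies
\[
\PP_{1,g}(|\xi|>x2^{-k/4})\le\exp\bigl(A-x^22^{k/2}/10\bigr).
\]
Sum this over all dyadic intervals and apply dyadic chaining. We find $R_1=Q^C$ such that, for every $g\in U$, the event
\begin{equation}\label{holder}
d(B_t,B_u)\le R_1|t-u|^{1/4}\qquad\text{for all }t,u\in[0,1]
\end{equation}
has $\PP_{1,g}$-probability at least $\frac34$. Let $W=\{|g|\le2R_1\}$, and define
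\[
Df(g)=\int|f(gy)-f(g)|\,p_\tau(y)\,dy,
\]
where $\tau=Q^{-C}$ will be chosen in the first step below.

\emph{Step 1: the integral of $Df$.} We claim that
\begin{equation}\label{Df}
\int_WDf\,d\mu\le A^s\int|\nabla f|\,d\mu .
\end{equation}
The function $y\mapsto|f(gy)-f(g)|$ is Lipschitz and vanishes at $0$. The heat equation and an integration by parts give
\[
Df(g)\le\int_0^\tau\!\!\int|\nabla f(gy)||\nabla p_t(y)|\,dy\,dt .
\]
By \eqref{space}, the left side of \eqref{Df} is thus at most $A_3\int|\nabla f(k)|\int_0^\tau t^{-1/2}I_t(k)\,dt\,dk$, where
\[
I_t(k)=\int_Wp_1(g)\bigl(1+|g^{-1}k|/\sqrt t\bigr)p_t(g^{-1}k)\,dg .
\]
Choose $\tau$ so that $\tau\le h(k)/a$ whenever $|k|\le4R_1$. For these $k$, Corollary \ref{moments} and Proposition \ref{harnack} give $I_t(k)\le Ap_{1+t}(k)\le Ap_1(k)$. If $|k|>4R_1$, then $|g^{-1}k|\ge|k|/2$ for $g\in W$, and \eqref{two} gives
\[
I_t(k)\le e^At^{-Q/2}e^{-|k|^2/(24t)}p_1(0)\le e^{A-|k|^2/(48\tau)}p_1(0).
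\]
By the lower bound in \eqref{two}, this is at most $p_1(k)$ when $1/\tau$ is a large enough power of $Q$. This proves \eqref{Df}.

\emph{Step 2: nearby points.} Let $r=\sqrt{\tau/Q}$. If $d(g,g')\le r$, then by \eqref{transl} the minimum of $p_\tau(g^{-1}\cdot)$ and $p_\tau(g'^{-1}\cdot)$ has integral at least $\frac12$. Integrating the triangle inequality against this minimum gives
\begin{equation}\label{near}
|f(g)-f(g')|\le2Df(g)+2Df(g').
\end{equation}

\emph{Step 3: the path.} Let $B'$ be an independent copy of $B$, and put $Y_t=B_t'B_t^{-1}B_1$ for $0\le t\le1$. Then $Y_0=B_1$, $Y_1=B_1'$, and each $Y_t$ has law $\mu$. For $t<u$,
\[
Y_t^{-1}Y_u=k^{-1}\xi'\xi^{-1}k,\qquad\text{where } k=B_t^{-1}B_1,\quad \xi=B_t^{-1}B_u,\quad \xi'=B_t'^{-1}B_u' .
\]
Suppose that $B$ and $B'$ both satisfy \eqref{holder}. Then $Y_t\in W$, $|k|\le R_1$, and $|\xi'\xi^{-1}|\le2R_1|t-u|^{1/4}$. By Lemma \ref{conj}, there is a nonrandom integer $M\le A^s$ such that consecutive points $Y_{j/M}$ are within distance $r$. So \eqref{near} gives
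\[
|f(B_1)-f(B_1')|\le4\sum_{j=0}^M(1_WDf)(Y_{j/M}).
\]
Given any endpoints $B_1,B_1'\in U$, our supposition holds with probability at least $\frac12$. Taking expectations,
\[
\int_U\int_U|f(g)-f(g')|\,d\mu(g)\,d\mu(g')\le8(M+1)\int_WDf\,d\mu .
\]
The lemma now follows from \eqref{Df} and $\mu(U)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Translations and dilations reduce the theorem to the point $0$ and the time $1$. There, by \eqref{space} and Lemmas \ref{outside} and \ref{inside},
\[
|\nabla P_1f(0)|=\Bigl|\int(\hat\nabla f)\,p_1\Bigr|=\Bigl|\int(f-m_f)\hat\nabla p_1\Bigr|\le A_3\int\jg|f-m_f|\,d\mu\le A^s\int|\nabla f|\,d\mu .\qedhere
\]
\end{proof}

\section{The optimal constant}\label{opt}

We turn to Theorem \ref{lower}. The idea is that $K_q$ must be large if $B_T$ almost determines a random quantity which was already almost determined at time $T/2$. The direction in which a hyperbolic Brownian motion escapes to infinity settles exponentially fast. We will construct Carnot groups which record this direction with great precision.

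\subsection{Hyperbolic development}

\begin{notation}
All scalar Brownian motions below are independent and have variance $2t$. Matrices carry the Hilbert--Schmidt norm. Let
\[
H_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For $\zeta\in\mathbb C$, let $t\mapsto M_{r,t}(\zeta)$ solve the Stratonovich equation
\[
dM=\zeta M\circ(H_1\,db_1+H_2\,db_2),\qquad M_{r,r}=I .
\]
Suppose that the Brownian motion $B$ of a Carnot group is driven by $b_1,b_2$ and possibly by further Brownian motions, and that $T>0$ is given. Primes then refer to a second copy of all the driving paths, sampled independently from their conditional law given $B_T$. Thus the primed paths are again Brownian motions, and $B_T'=B_T$. We put
\[
D=M_{0,T}-M_{0,T}',\qquad\eta=\E\min(1,|D(1)|)+e^{-T/2}.
\]
\end{notation}

The matrix $M_{r,t}$ is an entire function of $\zeta$, whose Taylor coefficients are real iterated integrals. It has determinant $1$, and $M_{r,t}M_{t,u}=M_{r,u}$. Since $H_i^2=I$, It\^o's formula gives
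\begin{equation}\label{Mmom}
\E|M_{r,t}(\zeta)|^2\le2e^{8|\zeta|^2(t-r)} .
\end{equation}

\begin{lemma}\label{decode}
In this situation, $K_q(G)\ge c\,Q^{-1/2}\eta^{-1/q}$ for $2\le q<\infty$.
\end{lemma}

\begin{proof}
Since $K_q\ge1$, we may assume that $\eta$ is smaller than any given absolute constant. For a real $2\times2$ matrix $M$, let
\[
u=|M|^2,\qquad v=\tr\bigl((H_1+iH_2)MM^{\mathsf T}\bigr),\qquad w=\frac v{u+2}.
\]
The function $w$ is globally Lipschitz. On $SL_2(\R)$ it is the usual map to the Poincar\'e disc. There $|v|^2=u^2-4$, so that $0\le 1-|w|^2=4/(u+2)\le\sqrt{2/u}$. For the gradient $\nabla_0$ and sublaplacian $L_0$ defined on $SL_2(\R)$ by $H_1$ and $H_2$, direct computation gives
\[
L_0u=8u,\qquad L_0v=8v,\qquad|\nabla_0u|^2=4(u^2-4),\qquad\nabla_0u\cdot\nabla_0v=4uv .
\]
Hence $L_0w=0$ and $L_0u^{-1/2}\le-u^{-1/2}$. So $w_t=w(M_{0,t}(1))$ is a martingale with $w_0=0$, $|w_t|\le1$ and $\E|w_t|^2\ge1-e^{-t}$. In particular $\E|w_T-w_{T/2}|^2\le e^{-T/2}$.

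Define $f:G\to\mathbb C$, with $|f|\le1$, by $f(B_T)=\E[w_T\mid B_T]$. Then
\[
\E|w_T-f(B_T)|^2=\tfrac12\E|w_T-w_T'|^2\le C\eta,
\]
and so $\E|f(B_T)-w_{T/2}|^2\le C\eta$. Let $f_t=P_{T-t}f$. Then $f_t(B_t)$ is the conditional expectation of $f(B_T)$ given the paths up to time $t$. For $t\ge T/2$ it follows that $\E|f_t(B_t)-w_{T/2}|^2\le C\eta$, whence $\Var f_t(B_t)\ge\frac12$. It also follows that
\[
2\int_{T/2}^T\E|\nabla f_t(B_t)|^2\,dt=\E|f(B_T)-f_{T/2}(B_{T/2})|^2\le C\eta .
\]
Choose $t\in[T/2,3T/4]$ with $\E|\nabla f_t(B_t)|^2\le C\eta/T$. By \eqref{fisher}, we also have $|\nabla f_t|^2\le CQ/T$ everywhere.

For a smooth real function $F$ which is bounded together with its gradient, Jensen's inequality gives
\begin{equation}\label{poincare}
\Var F(B_t)=2\int_0^tP_r|\nabla P_{t-r}F|^2(0)\,dr\le2tK_q^2\bigl(\E|\nabla F(B_t)|^q\bigr)^{2/q}.
\end{equation}
Applying this to the real and imaginary parts of $f_t$, we obtain $\frac12\le CK_q^2Q^{1-2/q}\eta^{2/q}$.
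\end{proof}

\subsection{A first family of groups}

\begin{proposition}\label{loop}
For each $s\ge1$ there is a Carnot group of step at most $s$ and homogeneous dimension at most $s(s+1)$, such that $K_q\ge c\,s^{-1}e^{s/(64q)}$ for $2\le q<\infty$.
\end{proposition}

\begin{proof}
Consider the Lie algebra generated by $\zeta H_1$ and $\zeta H_2$ among the matrices over $\R[\zeta]/(\zeta^{s+1})$. It is stratified by the powers of $\zeta$, and its layers have dimensions $2,1,2,1,\dots$. The corresponding unipotent matrix group is simply connected, and $B_T$ is $M_{0,T}$ modulo $\zeta^{s+1}$. Thus $D$ vanishes to order $s+1$ at $0$. Parseval's identity on $|\zeta|=2$ and \eqref{Mmom} give $\E|D(1)|^2\le8\cdot4^{-s}e^{32T}$. With $T=s/32$ we get $\eta\le Ce^{-s/64}$, and Lemma \ref{decode} applies.
\end{proof}

\subsection{A second family of groups}\label{second}

We would like to replace the circle $|\zeta|=2$ by a circle of large radius $R$, and so gain a factor $R^{-s}$. The obstacle is the factor $e^{8R^2T}$ in \eqref{Mmom}. We will enlarge the group so that this growth can be cancelled.

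\begin{proposition}\label{big}
For all integers $s,R\ge C$ there is a Carnot group of step at most $s+2$ and homogeneous dimension at most $Cs^2R^{10}$, and a time $T$, for which $\eta\le 2R^{-cs}$.
\end{proposition}

Let $n=64R^5$. Consider square arrays indexed by $1,\dots,n,*,\bar1,\dots,\bar n$, whose entries are $2\times2$ matrices over $\R[\zeta]/(\zeta^{s+1})$. Write $E_{xy}$ for the array with $I$ in position $(x,y)$ and zeros elsewhere. Let $\mathfrak g$ be the Lie algebra generated by
\[
E_{i*},\qquad\zeta H_1E_{**},\qquad\zeta H_2E_{**},\qquad E_{*\bar i}\qquad(1\le i\le n).
\]
Assign degree $1$ to $\zeta$, $E_{i*}$ and $E_{*\bar i}$, and degree $0$ to $E_{**}$. This stratifies $\mathfrak g$, with the generators as a basis of $V_1$. The step is at most $s+2$ and the dimension is at most $4(s+1)(n+1)^2$, so $Q\le Cs^2R^{10}$. Let $G$ be the corresponding unipotent group, and drive the generators by Brownian motions $\beta^i,b_1,b_2,\gamma^i$ respectively.

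\begin{notation}
Let $T\ge1$, $J=R^2$, $\Delta=T/J$, $t_j=j\Delta$ and $I_j=[t_{j-1},t_j]$. The sign $\equiv$ denotes congruence modulo $\zeta^{s+1}$, and $\|\cdot\|$ is the supremum norm on $|\zeta|<R$.

A random variable $\Xi\ge0$ is called \emph{moderate} if $\E\,\Xi^\theta\le(Re^T)^C$ for absolute constants $\theta\in(0,1]$ and $C$. For a family of variables, the constants are understood to be common to its members. A product of boundedly many moderate variables is moderate, and so is a sum of at most $R^C$ of them. No independence is needed for this.
\end{notation}

Solving the equation for $B$ on each $I_j$, without truncating in $\zeta$, we find $B_T\equiv\Gamma_1\cdots\Gamma_J$, where
\[
\Gamma_j=\begin{pmatrix}I&z_j&u_j\\0&M_j&v_j\\0&0&I\end{pmatrix},\qquad M_j=M_{t_{j-1},t_j}.
\]
Here $z_j$ is a column, $v_j$ is a row, $u_j$ is an $n\times n$ array, and their entries are the entire functions
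\[
z_j^i=\int_{I_j}M_{r,t_j}\,d\beta^i_r,\qquad v_j^l=\int_{I_j}M_{t_{j-1},t}\,d\gamma^l_t,\qquad u_j^{il}=\int_{I_j}\int_{t_{j-1}}^tM_{r,t}\,d\beta^i_r\,d\gamma^l_t .
\]
Given $b_1$ and $b_2$, these are Wiener integrals. Since $R^2\Delta=T$, the estimate \eqref{Mmom} and Cauchy's formula on $|\zeta|=3R$ show that $\sup_{|\zeta|\le2R}|\Gamma_j|$ is moderate.

The next lemma lets us act on each time interval separately.

\begin{lemma}\label{dual}
For each $j$ there are a random scalar polynomial $\lambda_j$ and a random row $a_j$ of $n$ holomorphic $2\times2$ matrix functions on $|\zeta|<R$, such that $\|a_j\|$ is moderate and
\begin{gather}
a_jz_j=\lambda_jI,\qquad a_jz_m\equiv0\quad(m\ne j),\label{biorth}\\
\|\lambda_j\|\le1,\qquad\frac1{2\pi}\int_0^{2\pi}\log|\lambda_j(2e^{ix})|\,dx\ge-\frac{Cs}J.\label{mahler}
\end{gather}
Likewise there are polynomials $\tilde\lambda_j$ and columns $\tilde a_j$, satisfying the same bounds, such that $v_j\tilde a_j=\tilde\lambda_jI$ and $v_m\tilde a_j\equiv0$ for $m\neq j$.
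\end{lemma}

\begin{proof}
Fix $j$. Let $k=\lfloor s/R^3\rfloor$, and split $\{1,\dots,n\}$ into eight sets of size $8R^5$.

\emph{Step 1: eliminating the other intervals.} For $1\le l\le8$, we look for a vector $\psi_l=(\psi_{li})_i$ of real polynomials of degree at most $k$, supported on the $l$th set, such that
\[
\sum_i\psi_{li}z_m^i\equiv0\qquad\text{for all }m\ne j .
\]
This is a system of fewer than $4(s+1)J$ homogeneous real linear equations in $8R^5(k+1)>8sJ$ unknowns, so it has a nonzero solution. We choose one measurably as a function of $(z_m)_{m\ne j}$, and normalize it by $\sup_{|\zeta|\le2R}|\psi_l|=1$. Put
\[
\rho_l=\sum_i\psi_{li}^2,\qquad\rho=\rho_1\cdots\rho_8,\qquad\lambda_j=\rho^9 .
\]
Then $|\rho_l|\le1$ on $|\zeta|\le2R$. On the real axis $\rho_l=|\psi_l|^2$, so the Bernstein--Walsh inequality gives $\max_{[-1,1]}\rho_l\ge(5R)^{-2k}$. The maximum modulus on a circle of a polynomial of degree at most $2k$ is at most $2^{2k}$ times its geometric mean there. Hence the mean of $\log|\rho_l|$ on $|\zeta|=2$ is at least $-2k\log(10R)\ge-Cs/J$. This proves \eqref{mahler}.

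\emph{Step 2: nondegeneracy on $I_j$.} Put
\[
F_l=\sum_i\psi_{li}z_j^i,\qquad d_l=\det F_l,\qquad S=\Bigl(\sum_l|d_l|^2\Bigr)^{1/2}.
\]
We claim that there is a moderate $\Xi$ such that
\begin{equation}\label{corona}
|\rho|^3\le\Xi\,S\qquad\text{on }|\zeta|\le R .
\end{equation}
Condition on $b_1$, $b_2$ and the increments of $\beta$ outside $I_j$, and fix $\zeta$ with $|\zeta|\le2R$. The $F_l(\zeta)$ are then independent centered Gaussian matrices. Since $\det M_{r,t}=1$, the conditional mean of $d_l(\zeta)$ is $2\Delta\rho_l(\zeta)$.

By the Carbery--Wright inequality \cite{cw}, a nonzero real polynomial $Y$ of degree at most two in Gaussian variables satisfies $\PP(|Y|\le x\|Y\|_2)\le C\sqrt x$ for all $x>0$. Apply this to the real part of a suitable unimodular multiple of $d_l$. It shows that $|d_l|<x\Delta|\rho_l|$ has conditional probability at most $C\sqrt x$. Since $|\rho|\le|\rho_l|$, independence gives $\PP(S<x\Delta|\rho|)\le Cx^4$. Thus $S$ is almost surely not identically zero, and
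\[
Z=\int_{|\zeta|\le R+1}\Bigl(\frac{\Delta|\rho|}S\Bigr)^3\,d\mathrm{area}\qquad\text{satisfies}\qquad \E Z\le CR^2 .
\]

The variable $\Lambda=1+\sup_{|\zeta|\le2R}S$ is moderate. By Cauchy's estimate, the vector $(d_l)$ is $\Lambda$-Lipschitz on $|\zeta|\le R+1$. Let $|\zeta_1|\le R$ and $S(\zeta_1)>0$. On the disc of radius $S(\zeta_1)/\Lambda\le1$ about $\zeta_1$ we have $S\le2S(\zeta_1)$. The sub-mean value property of $|\rho|^3$ on this disc gives
\[
|\rho(\zeta_1)|^3\le\frac{\Lambda^2}{\pi S(\zeta_1)^2}\Bigl(\frac{2S(\zeta_1)}\Delta\Bigr)^3Z .
\]
The zeros of $S$ are isolated, so \eqref{corona} holds with $\Xi=3\Lambda^2\Delta^{-3}Z$.

\emph{Step 3: a B\'ezout identity.} Let $\chi_{lm}$ be the solution of
\[
\bar\partial\chi_{lm}=\rho^9S^{-4}\,\overline{(d_l\,\partial d_m-d_m\,\partial d_l)}
\]
given by the Cauchy transform over $|\zeta|<R$. By \eqref{corona}, the right side is bounded by $2\Xi^3\Lambda$. So $\|\chi_{lm}\|\le CR\,\Xi^3\Lambda$, and $\chi_{lm}=-\chi_{ml}$. Put
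\[
c_l=\rho^9S^{-2}\,\overline{d_l}+\sum_m\chi_{lm}d_m .
\]
Then $\|c_l\|$ is moderate, and $\bar\partial c_l=0$ away from the zeros of $S$, which are removable singularities. By antisymmetry, $\sum_lc_ld_l=\rho^9$. Therefore the row $a_j$ with entries $\sum_lc_l\psi_{li}\operatorname{adj}(F_l)$ satisfies \eqref{biorth}, where $\operatorname{adj}$ denotes the adjugate.

The construction of $\tilde\lambda_j$ and $\tilde a_j$ is the same, with $v$ and $\gamma$ in place of $z$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{big}]
Let $\lambda=\prod_j\lambda_j$ and $\tilde\lambda=\prod_j\tilde\lambda_j$. Fix $\zeta_0$ with $|\zeta_0|=2$, and consider the matrices $N_j=M_{0,t_j}(\zeta_0)$ and $\tilde N_j=M_{t_j,T}(\zeta_0)$. They do not depend on $\zeta$, and their norms are moderate by \eqref{Mmom}. Define two rows and two columns by
\begin{align*}
\alpha&=\sum_j\frac\lambda{\lambda_j}(N_j-N_{j-1}M_j)a_j,&\sigma&=\sum_j(\alpha u_j+\lambda N_{j-1}v_j),\\
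\tilde\alpha&=\sum_j\frac{\tilde\lambda}{\tilde\lambda_j}\tilde a_j(\tilde N_{j-1}-M_j\tilde N_j),&\tilde\sigma&=\sum_j(u_j\tilde\alpha+\tilde\lambda z_j\tilde N_j).
\end{align*}
All four have moderate norms, uniformly in $\zeta_0$, and $\alpha(\zeta_0)=0$, $\tilde\alpha(\zeta_0)=0$. By Lemma \ref{dual},
\[
\alpha z_j+\lambda N_{j-1}M_j\equiv\lambda N_j,\qquad v_j\tilde\alpha+\tilde\lambda M_j\tilde N_j\equiv\tilde\lambda\tilde N_{j-1}.
\]
Multiplying by the factors $\Gamma_j$ one at a time, we obtain
\[
(\alpha,\ \lambda I,\ 0)\,B_T\equiv\bigl(\alpha,\ \lambda M_{0,T}(\zeta_0),\ \sigma\bigr),\qquad
B_T\begin{pmatrix}0\\\tilde\lambda I\\\tilde\alpha\end{pmatrix}\equiv\begin{pmatrix}\tilde\sigma\\\tilde\lambda M_{0,T}(\zeta_0)\\\tilde\alpha\end{pmatrix}.
\]

Now recall that $B_T=B_T'$. Multiply this array on the left by the row built from the unprimed paths, and on the right by the column built from the primed paths. The two ways of computing the product show that
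\[
\Psi:=\lambda\tilde\lambda'D(\zeta_0)+\sigma\tilde\alpha'-\alpha\tilde\sigma'\equiv0 .
\]
The norm $\Xi(\zeta_0)=\|\Psi\|$ is moderate, uniformly in $\zeta_0$. The last two terms of $\Psi$ vanish at $\zeta_0$, so the Schwarz lemma gives
\[
|\lambda(\zeta_0)\tilde\lambda'(\zeta_0)|\,|D(\zeta_0)|\le(2/R)^s\,\Xi(\zeta_0).
\]

Let $\omega$ be the harmonic measure of the circle $|\zeta_0|=2$ as seen from the point $1$. Its density with respect to normalized arc length is at most $3$. The polynomials $\lambda$ and $\tilde\lambda'$ do not depend on $\zeta_0$, and \eqref{mahler} gives $\int\log|\lambda\tilde\lambda'|\,d\omega\ge-Cs$. Since $\log|D|$ is subharmonic, Jensen's inequality yields
\[
\E|D(1)|^\theta\le(C/R)^{\theta s}\int\E\,\Xi(\zeta_0)^\theta\,d\omega(\zeta_0)\le(C/R)^{\theta s}(Re^T)^{C_0},
\]
with absolute constants $\theta\in(0,1]$ and $C_0$. Take $T=\frac\theta{4C_0}s\log R$. When $s$ and $R$ exceed an absolute constant, $T\ge1$ and the right side is at most $R^{-\theta s/2}$. Hence $\eta\le2R^{-cs}$.
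\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By monotonicity we may assume $q\ge2$. Put $x=Q/s^2\ge1$. Let $s_0$ be a large constant depending on $q$, and let $x_0$ be a large absolute constant.

If $s\le s_0$, Example \ref{star} with $m=\lfloor(Q-1)/3\rfloor$ gives $K_q(Q,s)\ge c_q\sqrt Q$, which suffices. If $x\le x_0$, apply Proposition \ref{loop} with $s-1$ in place of $s$. In the remaining case, apply Proposition \ref{big} with $s-2$ in place of $s$ and $R=\lfloor(x/C)^{1/10}\rfloor$. Lemma \ref{decode} gives
\[
K_q(Q,s)\ge c\,s^{-1}x^{-1/2}x^{cs/q},
\]
and the factor $s^{-1}x^{-1/2}$ is absorbed by halving the last exponent, provided $s_0$ is large enough.
\end{proof}

\section{Consequences}

The upper bound does not require dilations.

\begin{corollary}
Let $G$ be a connected nilpotent Lie group of dimension $N$ and step $s$. Let the $X_i$ be linearly independent left-invariant fields which generate its Lie algebra $\mathfrak n$. Then \eqref{li} holds with $K=N^{Cs}$.
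\end{corollary}

\begin{proof}
We lift the inequality as in \cite{melcher}, but to a smaller group than the free one. The elements $\zeta X_i$ generate a stratified subalgebra of $\mathfrak n\otimes\R[\zeta]$, of step $s$ and homogeneous dimension at most $s^2N\le N^3$. Setting $\zeta=1$ gives a homomorphism $\pi$ from the corresponding Carnot group onto $G$. Composition with $\pi$ commutes with $\nabla$ and $P_t$, so we may apply Theorem \ref{upper} to $f\circ\pi$.
\end{proof}

\begin{corollary}
On a Carnot group of step $s$ and homogeneous dimension $Q$,
\[
P_t(f^2\log f^2)-P_t(f^2)\log P_t(f^2)\le4t\,Q^{Cs}\,P_t|\nabla f|^2 .
\]
The bounds of Corollary \ref{sharp} remain true with $K_q(G)$ replaced by the Poincar\'e constant or the logarithmic Sobolev constant of $p_1\,dg$.
\end{corollary}

\begin{proof}
The semigroup argument of \cite[Section 6]{bbbc} gives the displayed inequality with constant $4tK_1^2$. The logarithmic Sobolev constant is at least twice the Poincar\'e constant, so it remains to bound the latter from below. For $q=2$, Lemma \ref{decode} uses only the Poincar\'e inequality \eqref{poincare}, whose best constant is proportional to $t$ and at least $2t$. In Example \ref{star}, the identity in \eqref{poincare} and $X_0P_tf=2t$ give $\Var f(B_1)\ge\frac83$, while $\E|\nabla f(B_1)|^2\le C/m$. So the proof of Theorem \ref{lower} applies.
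\end{proof}

Finally, the restriction $q<\infty$ in Theorem \ref{lower} is necessary. By \eqref{fisher}, the derivative of $(\E|B_t|^2)^{1/2}$ is at most $\sqrt{Q/(2t)}$, so $\E|B_1|^2\le2Q$. A second use of \eqref{fisher} gives $\int|g||\hat\nabla p_1|\le Q$. Hence $\|\nabla P_tf\|_\infty\le Q\|\nabla f\|_\infty$ on every Carnot group, whatever its step.

\begin{thebibliography}{99}

\bibitem{bbbc} D. Bakry, F. Baudoin, M. Bonnefont and D. Chafa\"\i. On gradient bounds for the heat kernel on the Heisenberg group. \emph{J. Funct. Anal.}, 255:1905--1938, 2008.

\bibitem{bb} F. Baudoin and M. Bonnefont. Reverse Poincar\'e inequalities, isoperimetry, and Riesz transforms in Carnot groups. \emph{Nonlinear Anal.}, 131:48--59, 2016.

\bibitem{bgs} F. Baudoin, M. Gordina and R. Sarkar. Dimension-independent functional inequalities by tensorization and projection arguments. arXiv:2403.18799.

\bibitem{by} F. Baudoin and G. Yang. Li--Yau inequalities on Dirichlet spaces. arXiv:2612.09973.

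\bibitem{bg} H. Boedihardjo and X. Geng. The tail asymptotics of the Brownian signature. arXiv:1609.08111.

\bibitem{cw} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8:233--248, 2001.

\bibitem{cs} T. Coulhon and A. Sikora. Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem. \emph{Proc. London Math. Soc.}, 96:507--544, 2008.

\bibitem{dm} B. K. Driver and T. Melcher. Hypoelliptic heat kernel inequalities on the Heisenberg group. \emph{J. Funct. Anal.}, 221:340--365, 2005.

\bibitem{thesis} N. Eldredge. \emph{Hypoelliptic heat kernel inequalities on H-type groups}. PhD thesis, University of California, San Diego, 2009. arXiv:1406.1840.

\bibitem{eldredge} N. Eldredge. Gradient estimates for the subelliptic heat kernel on H-type groups. \emph{J. Funct. Anal.}, 258:504--533, 2010.

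\bibitem{garnett} J. B. Garnett. \emph{Bounded analytic functions}. Academic Press, 1981.

\bibitem{hl} B. Hambly and T. Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.}, 171:109--167, 2010.

\bibitem{huli} J.-Q. Hu and H.-Q. Li. Gradient estimates for the heat semigroup on H-type groups. \emph{Potential Anal.}, 33:355--386, 2010.

\bibitem{li} H.-Q. Li. Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg. \emph{J. Funct. Anal.}, 236:369--394, 2006.

\bibitem{mz} S.-C. Mao and Y. Zhang. On gradient estimates of the heat semigroups on step-two Carnot groups. arXiv:2405.08605.

\bibitem{melcher} T. Melcher. Hypoelliptic heat kernel inequalities on Lie groups. \emph{Stochastic Process. Appl.}, 118:368--388, 2008.

\bibitem{vsc} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon. \emph{Analysis and geometry on groups}. Cambridge University Press, 1992.

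\bibitem{zhang} Y. Zhang. A note on gradient estimates for the heat semigroup on nonisotropic Heisenberg groups. arXiv:2109.12590.

\end{thebibliography}

\end{document}
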